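\documentclass[11pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,hyperref}
\newcommand{\gl}{\mathfrak{gl}}\newcommand{\sll}{\mathfrak{sl}}\newcommand{\st}{\mathfrak{st}}
\newcommand{\C}{\mathbb C}\newcommand{\m}{\mathfrak m}\newcommand{\z}{\mathfrak z}
\newcommand{\sA}{\mathsf A}\newcommand{\sY}{\mathsf Y}
\newcommand{\bY}{\mathbb Y}\newcommand{\bD}{\mathbb D}
\newcommand{\sT}{\mathsf T}\newcommand{\ts}{\mathsf t}
\newcommand{\sx}{\mathsf x}\newcommand{\sh}{\mathsf h}
\newcommand{\cX}{\mathcal X}\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\sym}{Sym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

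\title{The Affine Yangian from the M2-M5 Intersection:\\
the Case $K=2$, Integral Forms, and Triangular Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaiotto, Rap\v{c}\'ak and Zhou glued two deformed double current algebras of $\gl_K$ into an algebra $\sY^{(K)}$. For $K\neq2$ they identified it with the affine Yangian of type $A_{K-1}$ after inverting $\epsilon_2\epsilon_3$, and they conjectured the same for $K=2$. We prove this conjecture. For all $K\ge2$ we then compare the two algebras without inverting any parameter. We compute the center of the affine Yangian at $\epsilon_2\epsilon_3=0$, and we show that $\sY^{(K)}$ is obtained by dividing lifts of central elements by $\epsilon_2\epsilon_3$. We deduce a triangular decomposition of $\sY^{(K)}$ over $\C[\epsilon_1,\epsilon_2]$, whose positive part is the equivariant cohomological Hall algebra of the cyclic quiver.
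\end{abstract}

\tableofcontents

\section{Introduction}
This paper determines the exact relation between the affine Yangian and an algebra attached to M2 and M5 branes in twisted M-theory with a transverse $A_{K-1}$ singularity. The three parameters of the theory are tied by
\begin{equation}
K\epsilon_1+\epsilon_2+\epsilon_3=0 .
\end{equation}
Operators on M2 branes form a deformed double current algebra $\sA^{(K)}$ \cite{Cos}. Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} glued two copies of it into an algebra $\sY^{(K)}$. They embedded $\sY^{(K)}$ in the mode algebra of the matrix extended $\mathcal W_\infty$ algebra, and they gave it a coproduct for which the Miura operators are intertwiners.

These structures reach the affine Yangian $\bY^{(K)}$ through the comparison theorem of \cite[\S9.3]{GRZ}. For $K=1$ the two algebras are isomorphic. For $K>2$ there is an embedding $\bY^{(K)}\hookrightarrow\sY^{(K)}$, which is onto once $\epsilon_2\epsilon_3$ is inverted. The case $K=2$ is conjectured in \cite[\S1.1]{GRZ}. The proof for $K>2$ rests on results of Guay \cite{Guay07} and Kodera--Ueda \cite{KU} which exclude $K=2$, where the relations have a different shape \cite{Kod,BT}. The coproduct of \cite{GNW} excludes this case too.

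Three other works are close to ours. Diaconescu, Porta, Sala, Schiffmann and Vasserot \cite{DPSSV} study affine Yangians, including $K=2$, as deformations of toroidal enveloping algebras, and they identify the negative half with a nilpotent cohomological Hall algebra (CoHA). Jindal \cite{Jin} describes the full CoHA of the cyclic quiver by enlarging the positive half of $\bY^{(K)}$, and he conjectures a relation between his integral form and the construction of \cite{GRZ}. Guay and Yang \cite{GY} found large central subalgebras in deformed double current algebras of type $A$ at special parameters.

\subsection{Main results of the paper}
Throughout, $K\ge2$, $R=\C[\epsilon_1,\epsilon_2]$ and $\eta=\epsilon_2\epsilon_3$. We often drop the superscript $(K)$. Two $R$-algebras are compared.
\begin{itemize}
\item $\sY$ has generators $\sT^\pm_{n,m}(X),\ts^\pm_{n,m}$ and a central element $\mathbf c$. It is recalled in Section \ref{sec:A}.
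\item $\bY$ has Drinfeld generators $X^\pm_{i,r},H_{i,r}$. It is recalled in Section \ref{sec:Yangian}.
\end{itemize}

\begin{theorem}\label{thm:main}
For every $K\ge2$ there is an injective $R$-algebra homomorphism $g:\bY^{(K)}\to\sY^{(K)}$ which becomes an isomorphism when $\eta$ is inverted. In particular the conjecture of \cite{GRZ} for $K=2$ holds.
\end{theorem}

As a consequence $\bY^{(2)}$ acquires a coproduct (Corollary \ref{cor:coproduct}). The next two theorems involve no localization of $\sY$, and they go beyond \cite{GRZ} for every $K\geq 2$. We identify $\bY$ with its image. Fix a basis $\mathfrak B$ of $\sll_K$ made of symmetric and antisymmetric matrices, and put
\begin{align*}
\mathfrak G_T&=\{\sT^+_{n,m}(X)\mid X\in\mathfrak B\}\cup\{\sT^-_{n,m}(X)\mid X\in\mathfrak B,\ m>2n\},\\
\mathfrak G_t&=\{\mathbf c\}\cup\{\ts^+_{n,m}\}\cup\{\ts^-_{n,m}\mid m>2n\}.
\end{align*}
Let $\varepsilon:\bY\to R$ be the augmentation that kills the Drinfeld generators.

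\begin{theorem}\label{thm:integral}
\begin{enumerate}
\item[(1)] Ordered monomials in $\mathfrak G_T\cup\mathfrak G_t$ form an $R$-basis of $\sY$, and ordered monomials in $\mathfrak G_T\cup\eta\mathfrak G_t$ form an $R$-basis of $\bY$. Hence $g$ specializes to an isomorphism at a point of $\C^2$ if and only if $\epsilon_2\epsilon_3\ne0$ there.
\item[(2)] The center of $\bY/\eta\bY$ is the polynomial algebra over $R/(\eta)$ on the classes of $\eta\mathfrak G_t$.
\item[(3)] $\sY$ is the subalgebra of $\bY[\eta^{-1}]$ generated by $\bY$ and the elements $a/\eta$, where $a\in\ker\varepsilon$ is central modulo $\eta\bY$.
\end{enumerate}
\end{theorem}

Let $\bY^+,\bY^-,\bY^0\subset\bY$ be the subalgebras generated by the $X^+_{i,r}$, the $X^-_{i,r}$ and the $H_{i,r}$ respectively, and set $\sY^\star=\sY\cap\bY^\star[\eta^{-1}]$. Let $\partial$ be the derivation with $\partial X^\pm_{i,r}=\pm X^\pm_{i,r+1}$ and $\partial H_{i,r}=0$.

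\begin{theorem}\label{thm:triangular}
\begin{enumerate}
\item[(1)] Multiplication $\sY^-\otimes_R\sY^0\otimes_R\sY^+\to\sY$ is an isomorphism of free $R$-modules, and $\sY^0$ is a polynomial algebra.
\item[(2)] $\sY^+$ is generated by the $X^+_{i,r}$ and the $\partial^r\ts^+_{0,1}$, $r\ge0$. The algebra $\sY$ is generated by $\sY^+$ and $\sY^-$.
\item[(3)] $\sY^+$ is isomorphic over $R$ to the $(\C^\times)^2$-equivariant CoHA of the tripled cyclic quiver with $K$ vertices.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{thm:main} does not use vertex algebra computations. Cherednik algebras only see the quotient $\mathbf c=0$, but they are faithful on each of the two copies of $\sA$. We show that every Yangian relation can be moved into one copy, after the Cartan current at the affine node is multiplied by $z-\epsilon_1\eta\mathbf c$.

Our inputs from \cite{GRZ} are listed in Section \ref{subsec:facts}, and all of them hold for every $K$. Theorem \ref{thm:triangular}(3), and nothing else, also uses \cite[Theorem C]{Jin}. Along the way we recover the classical limits of $\bY$ and $\bY^\pm$. For these we claim no novelty, see \cite{Guay07,BT,DPSSV}.

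\section{The Algebras $\sA^{(K)}$ and $\sY^{(K)}$}\label{sec:A}
Let $E_{ab}$ be the matrix units and $\Omega=\sum E_{ab}\otimes E_{ba}$.

\begin{definition}[\cite{GRZ}]
The $R$-algebra $\sA$ has generators $\ts_{n,m}$ and $\sT_{n,m}(X)$, where $n,m\ge0$, the dependence on $X\in\gl_K$ is linear, and $\sT_{n,m}(1)=\epsilon_2\ts_{n,m}$. Write $\sT^{k,l}(X\otimes Y)=\sT_{0,k}(X)\sT_{0,l}(Y)$. The relations, with $p+q\le2$ in \eqref{A2} and $n\ge3$ in \eqref{A4}, are
\begin{gather}
[\sT_{0,0}(X),\sT_{0,n}(Y)]=\sT_{0,n}([X,Y]),\qquad[\sT_{0,0}(X),\ts_{0,n}]=0,\tag{A1}\label{A1}\\
\begin{aligned}
{}[\ts_{p,q},\sT_{n,m}(X)]&=(mp-nq)\sT_{p+n-1,q+m-1}(X),\\
[\ts_{p,q},\ts_{n,m}]&=(mp-nq)\ts_{p+n-1,q+m-1},
\end{aligned}\tag{A2}\label{A2}\\
\begin{aligned}
{}[\sT_{1,0}(X),\ts_{0,n}]={}&n\sT_{0,n-1}(X),\\
[\sT_{1,0}(X),\sT_{0,n}(Y)]={}&\sT_{1,n}([X,Y])-n\sT_{0,n-1}\big(\tfrac{\epsilon_3}2(XY+YX)+\epsilon_1\tr(Y)X\big)\\
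&+\epsilon_1\sum_{m=0}^{n-1}\sT^{m,n-1-m}\Big(\big(\tfrac{m+1}{n+1}[X,Y]\otimes1+X\otimes Y-XY\otimes1\big)\Omega\Big),
\end{aligned}\tag{A3}\\
\begin{aligned}
{}[\ts_{3,0},\ts_{0,n}]={}&3n\ts_{2,n-1}+\tfrac{n(n-1)(n-2)}4(\epsilon_1^2-\eta)\ts_{0,n-3}\\
&-\tfrac{3\epsilon_1}2\sum_{m=0}^{n-3}(m+1)(n-2-m)\big(\sT^{m,n-3-m}(\Omega)+\epsilon_1\epsilon_2\ts_{0,m}\ts_{0,n-3-m}\big).
\end{aligned}\tag{A4}\label{A4}
\end{gather}
The $R[\mathbf c]$-algebra $\sY$ is generated by two copies $\sA_\pm$ of $\sA$. With $\mathfrak c:=\eta\mathbf c$ and $X\in\sll_K$, the gluing relations are
\begin{equation}\label{glue}
\begin{gathered}
\ts^-_{0,0}=\ts^+_{0,0},\quad \ts^-_{2,2}=\ts^+_{2,2},\quad
\sT^-_{0,0}(X)=\sT^+_{0,0}(X),\quad \sT^-_{1,1}(X)=-\sT^+_{1,1}(X),\\
\ts^-_{1,2}=-\ts^+_{1,0}-\epsilon_1\mathfrak c\,\ts^-_{0,1},\qquad
\ts^-_{1,0}=-\ts^+_{1,2}+\epsilon_1\mathfrak c\,\ts^+_{0,1},\\
[\ts^-_{0,1},\ts^+_{0,1}]=K\mathbf c,\qquad[\ts^-_{0,1},\sT^+_{0,1}(X)]=0 .
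\end{gathered}
\end{equation}
\end{definition}
We omit the superscript $+$ when no confusion arises, and we write $\sT_{0,-n}=\sT^-_{0,n}$, $\ts_{0,-n}=\ts^-_{0,n}$. By \eqref{A1} and \eqref{A2}, $[\sT_{0,0}(X),\sT_{n,m}(Y)]=\sT_{n,m}([X,Y])$.

\subsection{Known properties}\label{subsec:facts}
Let $\mathbb H_N$ be the trigonometric Cherednik algebra. It is generated over $R$ by $\mathfrak S_N$, commuting $x_1^{\pm1},\dots,x_N^{\pm1}$ and commuting $y_1,\dots,y_N$. The group permutes the $x_k$ and the $y_k$, and
\[
[y_k,x_l]=\epsilon_1s_{kl}\quad(k\ne l),\qquad[y_k,x_k]=\epsilon_2-\epsilon_1\sum_{l\ne k}s_{kl}.
\]
Let $\mathbf e$ be the symmetrizer of the diagonal $\mathfrak S_N$ in $\mathbb H_N\otimes\gl_K^{\otimes N}$, and let $\mathrm S\mathbb H_N=\mathbf e(\mathbb H_N\otimes\gl_K^{\otimes N})\mathbf e$. Our $s_{kl}$ commutes with matrices; it is written $s_{kl}\Omega_{kl}$ in \cite{GRZ}. We use the following results of that paper.
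\begin{itemize}
\item[(F1)] (\S2, \S2.1, \S2.2) Ordered monomials in $\sT_{n,m}(X)$, $X\in\mathfrak B$, and $\ts_{n,m}$ form a basis of $\sA$. Replacing $\ts_{n,m}$ by $\epsilon_2\ts_{n,m}$ gives a basis of a subalgebra $\mathsf D$, which is stable under all $\ad\ts_{n,m}$. Also $[\ts_{n,0},\ts_{2,1}]=n\ts_{n+1,0}$.
\item[(F2)] (\S2.4, \S3.6) $\sA$ has a $\C[\epsilon_1]$-linear automorphism $\sigma$ which swaps $\epsilon_2$ and $\epsilon_3$, fixes $\ts_{n,m}$, and sends $\sT_{n,m}(X)$ to $-\sT_{n,m}(X^{\mathrm t})$ for $X\in\sll_K$. It has an $R$-linear anti-involution $\ts_{n,m}\mapsto(-1)^n\ts_{n,m}$, $\sT_{n,m}(X)\mapsto(-1)^n\sT_{n,m}(X^{\mathrm t})$.
\item[(F3)] (\S7, \S7.2) $\sY$ is free over $R[\mathbf c]$. For $X,Y\in\sll_K$ and $n,m\in\mathbb Z$ we have $[\ts_{0,n},\sT_{0,m}(X)]=0$ and
\[
[\sT_{0,n}(X),\sT_{0,m}(Y)]=\sT_{0,n+m}([X,Y])+n\delta_{n,-m}\tr(XY)\,\mathfrak c .
\]
\item[(F4)] (\S2.2, \S6.1) Let $D=\C[\epsilon_2]\langle x,y\rangle/([y,x]=\epsilon_2)$. Then $\sA/(\epsilon_1)$ is the enveloping algebra over $\C[\epsilon_2]$ of $D\otimes\sll_K\oplus\epsilon_2^{-1}D\otimes1$, with $\sT_{n,m}(X)=\sym(x^my^n)\otimes X$. The same holds for $\sY/(\epsilon_1,\mathbf c)$ with $x$ inverted. There the generators of $\sA_-$ are obtained from those of $\sA_+$ by $x\mapsto x^{-1}$, $y\mapsto-xyx$.
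\item[(F5)] (\S6, \S6.2) There are homomorphisms $\rho_N:\sY\to\mathrm S\mathbb H_N[\epsilon_2^{-1}]$ with $\rho_N(\mathbf c)=0$ and
\[
\rho_N(\sT_{n,m}(X))=\sum_k\sym(x_k^my_k^n)X^{(k)}\mathbf e,\qquad\rho_N(\sT_{0,-1}(X))=\sum_kx_k^{-1}X^{(k)}\mathbf e .
\]
The family $(\rho_N)_N$ is faithful on $\sA_+$ and on $\sA_-$.
\end{itemize}
By (F2) and (F3), the formulas
\[
\omega(\sT^\pm_{n,m}(X))=(-1)^n\sT^\mp_{n,m}(X^{\mathrm t}),\qquad\omega(\ts^\pm_{n,m})=(-1)^n\ts^\mp_{n,m}
\]
respect \eqref{glue}, so they define an $R[\mathbf c]$-linear anti-involution $\omega$ of $\sY$.

\subsection{A grading}
All the relations above are homogeneous for
\[
\deg\epsilon_i=1,\quad\deg\sT^\pm_{n,m}(X)=n,\quad\deg\ts^\pm_{n,m}=n-1,\quad\deg\mathbf c=-2 .
\]
Let $\m=(\epsilon_1,\epsilon_2)$ and $\overline M=M/\m M$. We use the graded Nakayama lemma in the following form. If $M$ is a non-negatively graded $R$-module, then homogeneous elements whose classes span $\overline M$ span $M$. If moreover $M$ is free and the classes form a basis, then the elements form a basis.

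For a commutative unital $\C$-algebra $\mathcal O$, let $\st(\mathcal O)=\sll_K\otimes\mathcal O\oplus\Omega^1_{\mathcal O}/d\mathcal O$. The second summand is central, and
\[
[Xa,Yb]=[X,Y]ab+\tr(XY)\,b\,da .
\]
By Kassel's theorem \cite{Kas}, this is the universal central extension of $\sll_K\otimes\mathcal O$. It is perfect, so any subalgebra which maps onto $\sll_K\otimes\mathcal O$ is all of $\st(\mathcal O)$.

\subsection{PBW theorem for $\bD^{(K)}$}
Put $\bD=\mathsf D\cap\sigma(\mathsf D)$. For $f\in\C[x,y]$, let $\nu(f)$ be the unique class of one-forms with $d\nu(f)=f\,dy\wedge dx$.

\begin{proposition}\label{prop:D}
\begin{enumerate}
\item[(1)] Ordered monomials in $\sT_{n,m}(X)$, $X\in\mathfrak B$, and $\eta\ts_{n,m}$ form a basis of $\bD$. Every $\ad\ts_{n,m}$ preserves $\bD$.
\item[(2)] $\overline\bD\cong U(\st(\C[x,y]))$, with $\sT_{n,m}(X)\mapsto Xx^my^n$ and $\eta\ts_{n,m}\mapsto K\nu(x^my^n)$.
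\item[(3)] $\bD$ is generated by $\sT_{0,0}(X),\sT_{0,1}(X),\sT_{1,0}(X)$ for $X\in\sll_K$. So it is the algebra called $\bD^{(K)}$ in \cite{GRZ}.
\end{enumerate}
\end{proposition}

\begin{proof}
Take a basis monomial of $\sA$ with $k$ factors $\ts$. By (F1), (F2) and the choice of $\mathfrak B$, it enters a basis of $\mathsf D$ with coefficient $\epsilon_2^k$ and a basis of $\sigma(\mathsf D)$ with coefficient $\epsilon_3^k$. Since $\epsilon_2^kR\cap\epsilon_3^kR=\eta^kR$, we get the basis in (1). The operator $\ad\ts_{n,m}$ commutes with $\sigma$, so it preserves $\bD$.

We have $\eta\equiv-\epsilon_2^2$ modulo $\epsilon_1$. By (1) and (F4), $\bD/\epsilon_1\bD$ is therefore the enveloping algebra of $\mathfrak d=D\otimes\sll_K\oplus\epsilon_2D\otimes1$. In $\mathfrak d/\epsilon_2\mathfrak d$ the second summand is central. The identity
\[
[a\otimes X,b\otimes Y]=\tfrac12(ab+ba)\otimes[X,Y]+\tfrac12[a,b]\otimes(XY+YX)
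\]
reduces there to $ab\otimes[X,Y]+K^{-1}\tr(XY)\,\epsilon_2\{a,b\}\otimes1$, where $\{y,x\}=1$. Since $b\,da=-\nu(\{a,b\})$, we obtain $\mathfrak d/\epsilon_2\mathfrak d\cong\st(\C[x,y])$, with $-\epsilon_2f\otimes1\mapsto K\nu(f)$. This is (2). The algebra $\bD$ is non-negatively graded by (1), so (3) follows from (2) and Nakayama's lemma.
\end{proof}

\section{The Affine Yangian and its Polynomial Representation}\label{sec:Yangian}
Let $i,j\in\mathbb Z/K$, and let $(a_{ij})$ be the Cartan matrix of type $A^{(1)}_{K-1}$. Put
\begin{align*}
p^+_{ij}(t)&=(t-\epsilon_1)^{\delta_{j,i}}(t-\epsilon_2/K)^{\delta_{j,i+1}}(t-\epsilon_3/K)^{\delta_{j,i-1}},\\
p^-_{ij}(t)&=(t+\epsilon_1)^{\delta_{j,i}}(t+\epsilon_3/K)^{\delta_{j,i+1}}(t+\epsilon_2/K)^{\delta_{j,i-1}}.
\end{align*}
In the next definition $z$ and $w$ are the shifts $r\mapsto r+1$ and $s\mapsto s+1$.

\begin{definition}
The $R$-algebra $\bY$ has generators $X^\pm_{i,r},H_{i,r}$ of degree $r\ge0$ and relations
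\begin{gather}
[H_{i,r},H_{j,s}]=0,\qquad[X^+_{i,r},X^-_{j,s}]=\delta_{ij}H_{i,r+s},\tag{Y0}\label{Y0}\\
p^\pm_{ij}(z-w)\,H_{i,r}X^\pm_{j,s}=p^\mp_{ij}(z-w)\,X^\pm_{j,s}H_{i,r},\tag{Y1}\label{Y1}\\
p^\pm_{ij}(z-w)\,X^\pm_{i,r}X^\pm_{j,s}=p^\mp_{ij}(z-w)\,X^\pm_{j,s}X^\pm_{i,r},\tag{Y2}\label{Y2}\\
\begin{gathered}
{}[H_{i,0},X^\pm_{j,s}]=\pm a_{ij}X^\pm_{j,s},\\
[H_{i,1},X^\pm_{j,s}]=\mp\big(2X^\pm_{j,s+1}+\epsilon_1H_{i,0}X^\pm_{j,s}+\epsilon_1X^\pm_{j,s}H_{i,0}\big)\quad\text{if }a_{ij}=-2,
\end{gathered}\tag{Y3}\label{Y3}\\
\sym_{r_1,\dots,r_m}\ \ad X^\pm_{i,r_1}\cdots\ad X^\pm_{i,r_m}(X^\pm_{j,s})=0\qquad(i\ne j,\ m=1-a_{ij}).\tag{Y4}\label{Y4}
\end{gather}
\end{definition}
This is the presentation of \cite{BT,Jin}, with $\hbar_1=\epsilon_2/K$ and $\hbar_2=\epsilon_1$. For $K=2$ it is that of \cite[\S9]{GRZ}, where one $H_{i,r}$ in (Y2) is a misprint for $X^\pm_{i,r}$. For $K>2$ the generators of \cite{GRZ} are $\sum_k\binom rkb_i^{r-k}X^\pm_{i,k}$, and likewise for $H$, with $b_0=0$ and $b_i=(\epsilon_2-\epsilon_3)(\frac i{2K}-\frac14)$ for $0<i<K$. The derivation $\partial$ of the introduction preserves the relations.

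Let $H_i(z)=1+\epsilon_1\sum_rH_{i,r}z^{-r-1}$, with $z$ now a formal variable. Relations \eqref{Y1} and \eqref{Y3} imply
\begin{equation}\label{series}
p^\pm_{ij}(z-w)\,H_i(z)X^\pm_{j,s}=p^\mp_{ij}(z-w)\,X^\pm_{j,s}H_i(z).
\end{equation}
In an algebra without $\epsilon_1$-torsion the converse holds: the negative powers of $z$ give \eqref{Y1}, and the other powers give \eqref{Y3}.

As in \cite{GTL,BT}, write $\log H_i(z)=\epsilon_1\sum_rL_{i,r}z^{-r-1}$ and $B_i(\zeta)=\sum_rL_{i,r}\zeta^r/r!$. Here $L_{i,r}$ is a polynomial in the $H_{i,k}$, congruent to $H_{i,r}$ modulo $\epsilon_1$. This transform sends $\log\frac{z-a}{z-b}$ to $(e^{b\zeta}-e^{a\zeta})/\zeta$. Taking the logarithm of \eqref{series} therefore gives
\begin{equation}\label{B}
[B_i(\zeta),X^\pm_{j,s}]=\pm c_{ij}(\zeta)e^{\zeta w}X^\pm_{j,s},\qquad
(c_{ij})=\frac{e^{\epsilon_1\zeta}-1}{\epsilon_1\zeta}(1-q_2S)(1-q_3S^{-1}),
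\end{equation}
where $q_2=e^{\epsilon_2\zeta/K}$, $q_3=e^{\epsilon_3\zeta/K}$ and $S_{ij}=\delta_{j,i+1}$.

\subsection{The classical limit}
Let $\st=\st(\C[x^{\pm1},y])$, let $\z\subset\st$ be the space of one-forms modulo exact forms, and put $v=xy$. Set $e_i=E_{i,i+1}$ and $f_i=E_{i+1,i}$ for $0<i<K$, and $e_0=E_{K1}x$, $f_0=E_{1K}x^{-1}$. The next argument is that of Moody, Rao and Yokonuma \cite{MRY}.

\begin{lemma}\label{lem:classical}
There is a surjection $\phi:U(\st)\to\overline\bY$ with $e_iv^r\mapsto X^+_{i,r}$ and $f_iv^r\mapsto X^-_{i,r}$.
\end{lemma}

\begin{proof}
Modulo $\m$ all relations are Lie relations, so $\overline\bY=U(\mathfrak y)$ for a Lie algebra $\mathfrak y$. In $\mathfrak y$ we have $[H_{i,r},X^\pm_{j,s}]=\pm a_{ij}X^\pm_{j,r+s}$ and $[X^\pm_{i,r},X^\pm_{i,s}]=0$. Thus $\mathfrak y$ is perfect and graded by the affine root lattice, and each nonzero weight is positive or negative. The assignment $X^+_{i,r}\mapsto e_iv^r$, $X^-_{i,r}\mapsto f_iv^r$ defines a surjection $\mathfrak y\to\sll_K[x^{\pm1},y]$. Let $\mathfrak k$ be its kernel.

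No nonzero multiple of a simple root $\alpha_i$ is a weight of $\mathfrak k$. The operators $\ad X^\pm_{i,0}$ are locally nilpotent by \eqref{Y4}, so the set of weights of $\mathfrak k$ is Weyl invariant. Suppose that it contains a positive $\beta\notin\mathbb Z\delta$, where $\delta=\sum\alpha_i$, and take $\beta$ of least height. Since $(\beta,\beta)>0$, we have $(\beta,\alpha_i)>0$ for some $i$. The reflection of $\beta$ in $\alpha_i$ is again positive, because $\beta\notin\mathbb Z\alpha_i$, and it has smaller height. This is a contradiction. Negative weights are treated in the same way.

So all weights of $\mathfrak k$ lie in $\mathbb Z\delta$, which forces $[X^\pm_{i,r},\mathfrak k]=0$. Hence $\mathfrak y$ is a perfect central extension, and $\st$ maps onto it. The image of $e_iv^r$ differs from $X^+_{i,r}$ by a central element on which $\ad H_{i,0}$ acts by $2$, so the two agree. The same applies to $f_iv^r$.
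\end{proof}

\subsection{Difference operators}
The representation below is a two-parameter version of the construction of Ginzburg and Vasserot \cite{GV}. For $K>2$ it is an instance of Guay's Schur--Weyl duality \cite{Guay05}. We check it directly, in order to cover $K=2$.

Put $\kappa=\epsilon_2/K$. Consider polynomials $f(A_1,\dots,A_K)$ over $R[\epsilon_2^{-1}]$ which are symmetric in each of $K$ sets of variables, of sizes $n_1,\dots,n_K$. Let $\mathcal M_N$ be the direct sum of these spaces over $\sum n_i=N$. Reading indices modulo $K$, and showing only the sets that change, define
\begin{equation}\label{ops}
\boxed{\begin{aligned}
\cX^+_{i,r}f&=\sum_{v\in A_i}v^r\prod_{v'\in A_i\setminus v}\frac{v-v'+\epsilon_1}{v-v'}\;f(A_i\setminus v,\ A_{i+1}\cup\{v-\kappa\}),\\
\cX^-_{i,r}f&=\sum_{v\in A_{i+1}}(v+\kappa)^r\prod_{v'\in A_{i+1}\setminus v}\frac{v-v'-\epsilon_1}{v-v'}\;f(A_i\cup\{v+\kappa\},\ A_{i+1}\setminus v),\\
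\cH_i(z)&=\prod_{v\in A_i}\frac{z-v+\epsilon_1}{z-v}\prod_{v\in A_{i+1}}\frac{z-v-\kappa-\epsilon_1}{z-v-\kappa}=1+\epsilon_1\sum_r\cH_{i,r}z^{-r-1}.
\end{aligned}}
\end{equation}
We say that each summand \emph{moves} the variable $v$. In a product of two operators, the left one moves its variable first.

\begin{lemma}\label{lem:relations}
The operators \eqref{ops} satisfy \eqref{Y0}, and they satisfy \eqref{series}, \eqref{Y2}, \eqref{Y4} with the upper sign.
\end{lemma}

\begin{proof}
$\bullet$ \eqref{series}. Let $\cX^+_{j,s}$ move $w\in A_j$. Since $\kappa+\epsilon_1=-\epsilon_3/K$, the value of $\cH_i(z)$ before the move, divided by its value after, is $p^-_{ij}(z-w)/p^+_{ij}(z-w)$.

$\bullet$ \eqref{Y2}. Consider the summand of $\cX^+_{i,r}\cX^+_{j,s}f$ which moves two different variables $z\in A_i$ and $w\in A_j$. Its coefficient is a product over the unmoved variables, times $z^rw^s\varphi_{ij}(z-w)$, where
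\[
\varphi_{ij}(t)=\Big(\frac{t+\epsilon_1}t\Big)^{\delta_{j,i}}\Big(\frac{t+\epsilon_3/K}{t-\epsilon_2/K}\Big)^{\delta_{j,i+1}}.
\]
The opposite product has the same summand with $\varphi_{ji}(w-z)$ in place of $\varphi_{ij}(z-w)$, and $p^+_{ij}(t)\varphi_{ij}(t)=p^-_{ij}(t)\varphi_{ji}(-t)$. In the remaining summands one variable moves twice. On the left of \eqref{Y2} this requires $j=i+1$ and $z-w=\kappa$, where $p^+_{ij}$ vanishes. On the right it requires $j=i-1$ and $z-w=-\kappa$, where $p^-_{ij}$ vanishes.

$\bullet$ \eqref{Y0}. Suppose that $\cX^+_{i,r}$ moves $v$ and $\cX^-_{j,s}$ moves a different variable $v'$. In either order, the factor that involves both variables is
\[
\Big(\frac{v-v'+\epsilon_1}{v-v'}\Big)^{\delta_{i,j+1}}\Big(\frac{v-v'-\kappa+\epsilon_1}{v-v'-\kappa}\Big)^{\delta_{i,j}}.
\]
So these summands cancel in the commutator. A variable can move twice only if $i=j$, and then it returns to its place. Those summands add up to $\epsilon_1^{-1}$ times the sum of the finite residues of $z^{r+s}\cH_i(z)$, which is $\cH_{i,r+s}$.

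$\bullet$ \eqref{Y4}. The operator $\cX^+_{j,s}$ commutes with $\cX^-_{i,0}$ and has weight $a_{ij}$ for $\cH_{i,0}$. As $\cX^+_{i,0}$ is nilpotent, $\sll_2$-theory gives \eqref{Y4} for $r_1=\dots=r_m=0$. The general case follows as in \cite{Lev}. Encode linear combinations of the left sides of \eqref{Y4} by polynomials in $z_1,\dots,z_m,w$ which are symmetric in the $z_a$. The polynomials that give zero include $R[w]$. By \eqref{B} they are stable under multiplication by the coefficients of $c_{ii}(\zeta)\sum_ae^{\zeta z_a}+c_{ij}(\zeta)e^{\zeta w}$. Since $c_{ii}$ is a unit of $R[[\zeta]]$, these coefficients generate all symmetric polynomials over $R[w]$.
\end{proof}

\subsection{Relation to the Cherednik algebra}
Define elements of $\sY$ by
\[
\sx^+_{i,0}=\sT_{0,0}(E_{i,i+1}),\quad\sx^-_{i,0}=\sT_{0,0}(E_{i+1,i})\quad(0<i<K),\qquad
\sx^+_{0,0}=\sT_{0,1}(E_{K1}),\quad\sx^-_{0,0}=\sT_{0,-1}(E_{1K}).
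\]
Fix $\xi=\mathrm{diag}(\xi_1,\dots,\xi_K)\in\sll_K$ with distinct entries, and put
\[
\theta=\sT_{1,1}(\xi)+\frac{\epsilon_1}2\sum_{a<b}(\xi_b-\xi_a)\sT_{0,0}(E_{ab})\sT_{0,0}(E_{ba}).
\]
By \eqref{glue}, $\theta\in\sA_+\cap\sA_-$ and $\omega(\theta)=\theta$.

\begin{lemma}\label{lem:poly}
$\mathrm S\mathbb H_N[\epsilon_2^{-1}]$ acts faithfully on $\mathcal M_N$. Through $\rho_N$, the element $\sx^\pm_{i,0}$ acts by $\cX^\pm_{i,0}$, the element $\sT_{1,0}(E_{1K})$ acts by $\cX^-_{0,1}$, and $\theta$ acts by multiplication by
\[
\sum_a\Big(\ell_an_a+\xi_a\sum_{v\in A_a}v\Big),
\]
where the $\ell_a\in R$ are linear forms independent of $N$.
\end{lemma}

\begin{proof}
Put $u_k=y_kx_k+\epsilon_1\sum_{l>k}s_{kl}$, $s_k=s_{k,k+1}$ and $\pi=x_1s_1\cdots s_{N-1}$. The $u_k$ commute, and
\[
s_ku_k=u_{k+1}s_k+\epsilon_1,\qquad\pi u_k=u_{k+1}\pi\ \ (k<N),\qquad\pi u_N=(u_1-\epsilon_2)\pi .
\]
We use Cherednik's faithful representation \cite{Che} of $\mathbb H_N[\epsilon_2^{-1}]$ on $P=R[\epsilon_2^{-1}][u_1,\dots,u_N]$:
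\[
s_kG=\tau_{k,k+1}G+\epsilon_1\frac{G-\tau_{k,k+1}G}{u_k-u_{k+1}},\qquad\pi G=G(u_2,\dots,u_N,u_1-\epsilon_2),
\]
where $\tau_{k,l}$ swaps $u_k$ and $u_l$. Note that $s_kG=G$ if and only if $\tau_{k,k+1}G=G$. The spherical algebra then acts faithfully on $\mathbf e(P\otimes(\C^K)^{\otimes N})$.

A vector of this space is a family $(F_\gamma)$ indexed by words $\gamma\in\{1,\dots,K\}^N$, with $F_{s\gamma}=sF_\gamma$ for $s\in\mathfrak S_N$. It is determined by the $F_\gamma$ with $\gamma$ weakly decreasing, and these are arbitrary polynomials symmetric in each block of equal letters. Setting $A_a=\{u_k-a\kappa\mid\gamma_k=a\}$ identifies the space with $\mathcal M_N$.

Let $\gamma$ be weakly decreasing, and let the letter $b$ occupy the positions $k_0,\dots,k_1$. Let $o_k$ be one of $1,x_k,x_k^{-1},y_k$. The $\gamma$-component of $\sum_ko_kE^{(k)}_{bc}F$ is $\sum_{k=k_0}^{k_1}G_k$, where $G_k=o_kF_{\gamma[k\to c]}$ and $\gamma[k\to c]$ has $c$ in position $k$. We claim that
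\begin{equation}\label{symm}
\sum_kG_k=\sum_k\prod_{l\ne k}\frac{u_k-u_l+\epsilon_1}{u_k-u_l}\,\tau_{k_0,k}G_{k_0}
=\sum_k\prod_{l\ne k}\frac{u_k-u_l-\epsilon_1}{u_k-u_l}\,\tau_{k,k_1}G_{k_1},
\end{equation}
with $k,l$ running over the block. Indeed, $G_k=s_{k-1}\cdots s_{k_0}G_{k_0}$, and $G_{k_0}$ is symmetric in the rest of the block. So the sum is a combination of the $\tau_{k_0,k}G_{k_0}$ with coefficients independent of $G_{k_0}$. The coefficient for $k=k_1$ comes only from the longest word and is as stated. The others follow, because the sum is symmetric. The second formula is proved in the same way.

For $E_{i,i+1}$ the word $\gamma[k_0\to i+1]$ is decreasing, and the first formula gives $\cX^+_{i,0}$. For $E_{i+1,i}$ the second formula gives $\cX^-_{i,0}$. For $xE_{K1}$ we have $G_1=\pi F_{\gamma_2\cdots\gamma_N1}$, which gives $\cX^+_{0,0}$. For $x^{-1}E_{1K}$ we have $G_N=\pi^{-1}F_{K\gamma_1\cdots\gamma_{N-1}}$, which gives $\cX^-_{0,0}$. Since $y_N=u_Nx_N^{-1}$, the case $yE_{1K}$ has the extra factor $u_N=v+\kappa$ and gives $\cX^-_{0,1}$.

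Finally, $u_k=\sym(x_ky_k)+\frac{\epsilon_2}2+\frac{\epsilon_1}2\sum_{l>k}s_{kl}-\frac{\epsilon_1}2\sum_{l<k}s_{kl}$. Hence
\[
\sum_k\xi_{\gamma_k}\big(u_k-\tfrac{\epsilon_2}2\big)F_\gamma=(\sT_{1,1}(\xi)F)_\gamma+\frac{\epsilon_1}2\sum_{a<b}(\xi_b-\xi_a)\sum_{\gamma_k=b,\ \gamma_l=a}F_{s_{kl}\gamma}.
\]
The inner sum equals $(\sT_{0,0}(E_{ab})\sT_{0,0}(E_{ba})F)_\gamma-n_aF_\gamma$. This gives the action of $\theta$.
\end{proof}

It follows that on every $\mathcal M_N$
\begin{equation}\label{raise}
[\theta,\cX^\pm_{i,r}]=\pm(\lambda_i\cX^\pm_{i,r+1}+\mu_i\cX^\pm_{i,r}),
\end{equation}
where $\lambda_i=\xi_i-\xi_{i+1}\in\C^\times$ and $\mu_i=\xi_{i+1}\kappa+\ell_i-\ell_{i+1}$.

\section{Map from the Affine Yangian to $\sY^{(K)}$}
Guided by \eqref{raise}, define elements of $\sY$ by
\begin{equation}\label{def:x}
\boxed{\ \sx^\pm_{i,r+1}=\lambda_i^{-1}\big(\pm[\theta,\sx^\pm_{i,r}]-\mu_i\sx^\pm_{i,r}\big),\qquad\sh_{i,r}=[\sx^+_{i,r},\sx^-_{i,0}].\ }
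\end{equation}
The elements $\sx^\pm_{i,r}$ and $\sh_{i,r}$ have degree $r$, and they act on $\mathcal M_N$ by $\cX^\pm_{i,r}$ and $\cH_{i,r}$. Also $\omega(\sx^+_{i,r})=\sx^-_{i,r}$. We have $\sx^\pm_{0,r}\in\sA_\pm$, and $\sx^\pm_{i,r}\in\sA_+\cap\sA_-$ for $i\ne0$.

\begin{proposition}\label{prop:hom}
The assignment $X^\pm_{i,r}\mapsto\sx^\pm_{i,r}$, $H_{i,r}\mapsto\sh_{i,r}$ defines a graded homomorphism $g:\bY\to\sY$. Moreover
\begin{equation}\label{key}
\sx^-_{0,1}=\sT_{1,0}(E_{1K})+\epsilon_1\mathfrak c\,\sx^-_{0,0}.
\end{equation}
\end{proposition}

\begin{proof}
By (F5) and Lemma \ref{lem:poly}, an identity inside $\sA_+$, or inside $\sA_-$, holds as soon as it holds on all $\mathcal M_N$. So Lemma \ref{lem:relations} gives \eqref{Y2} and \eqref{Y4} with the upper sign. It also gives $[\sx^+_{i,r},\sx^-_{j,s}]=\delta_{ij}\sh_{i,r+s}$ for $(i,j)\ne(0,0)$, and \eqref{series} with the upper sign for $i\ne0$.

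\emph{Step 1.} For $X\in\sll_K$, relations \eqref{glue} and \eqref{A2} give
\[
[\ts^-_{1,2},\sT^-_{1,1}(X)]=[\ts^+_{1,0},\sT^+_{1,1}(X)]-\epsilon_1\mathfrak c\,[\ts^-_{0,1},\sT^-_{1,1}(X)]=\sT_{1,0}(X)+\epsilon_1\mathfrak c\,\sT_{0,-1}(X).
\]
So both sides of \eqref{key} lie in $\sA_-$. Both act on $\mathcal M_N$ by $\cX^-_{0,1}$, and \eqref{key} follows.

\emph{Step 2.} The elements $\mathsf w_s=\sx^-_{0,s+1}-\epsilon_1\mathfrak c\,\sx^-_{0,s}$ obey the same recursion \eqref{def:x} as $\sx^-_{0,s}$. By \eqref{key} they all lie in $\sA_+$, and they act by $\cX^-_{0,s+1}$. Hence $[\sx^+_{0,r},\mathsf w_s]$ is the unique element $\mathsf k_{r+s}\in\sA_+$ that acts by $\cH_{0,r+s+1}$. In particular it commutes with $\theta$. For $C_{r,s}=[\sx^+_{0,r},\sx^-_{0,s}]$ we get
\[
[\theta,C_{r,s}]=\lambda_0(C_{r+1,s}-C_{r,s+1}),\qquad C_{r,s+1}=\mathsf k_{r+s}+\epsilon_1\mathfrak c\,C_{r,s}.
\]
By (F3), $C_{0,0}=\sT_{0,0}(E_{KK}-E_{11})+\mathfrak c$, which commutes with $\theta$. Suppose that all $C_{r,s}$ with $r+s=n$ commute with $\theta$. The first identity shows that all $C_{r,s}$ with $r+s=n+1$ are equal, and the second shows that they commute with $\theta$. By induction,
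\[
C_{r,s}=\sh_{0,r+s},\qquad\sh_{0,n+1}=\mathsf k_n+\epsilon_1\mathfrak c\,\sh_{0,n}.
\]

\emph{Step 3.} For $\sh_0(z)=1+\epsilon_1\sum_r\sh_{0,r}z^{-r-1}$, Step 2 gives
\[
(z-\epsilon_1\mathfrak c)\,\sh_0(z)=z+\epsilon_1\sT_{0,0}(E_{KK}-E_{11})+\epsilon_1\sum_{n\ge0}\mathsf k_nz^{-n-1}.
\]
The right side has coefficients in $\sA_+$ and acts by $z\cH_0(z)$. So its coefficients commute with each other and with the $\sh_{i,r}$, $i\ne0$, and it satisfies \eqref{series} with every $\sx^+_{j,s}$. The factor $z-\epsilon_1\mathfrak c$ is central and invertible in $\sY(\!(z^{-1})\!)$, so $\sh_0(z)$ has the same properties. As $\sY$ is torsion-free, we now have \eqref{Y0} and all relations with the upper sign.

Finally, $\omega(\sh_{i,r})=[\sx^+_{i,0},\sx^-_{i,r}]=\sh_{i,r}$. Applying $\omega$ gives the relations with the lower sign.
\end{proof}

Let $\bD_\pm\subset\sA_\pm$ be the two copies of $\bD$, and let $\sY_\circ=g(\bY)$.

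\begin{lemma}\label{lem:image}
$\sY_\circ$ contains $\mathfrak c$, $\bD_+$ and $\bD_-$. It is generated by $\sT_{0,n}(X)$ and $\sT_{1,1}(X)$, for $n\in\mathbb Z$ and $X\in\sll_K$.
\end{lemma}

\begin{proof}
By (F3), the $\sx^\pm_{i,0}$ generate all these $\sT_{0,n}(X)$, and $\mathfrak c=\sum_i\sh_{i,0}$. By \eqref{key} and the action of $\sll_K$, $\sY_\circ$ contains $\sT_{1,0}(X)$. So it contains $\bD_+$ by Proposition \ref{prop:D}(3), and in particular it contains $\sT_{1,1}(X)$. It is stable under $\omega$, so it contains $\bD_-$. By \eqref{def:x}, the listed elements generate all $\sx^\pm_{i,r}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:image} and Proposition \ref{prop:D}(1), $\sY_\circ$ contains $\eta\mathbf c$, all $\eta\ts^\pm_{n,m}$, and all $\sT^\pm_{n,m}(X)$ with $X\in\sll_K$. Hence $g$ is onto once $\eta$ is inverted. It remains to prove injectivity. Fix a total order on $\mathfrak G_T\cup\mathfrak G_t$.

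\emph{The ordered monomials in $\mathfrak G_T\cup\mathfrak G_t$ are linearly independent over $R$.} Regard a nontrivial relation as a relation over $R[\mathbf c]$ among monomials free of $\mathbf c$. By (F3) we may divide by the largest possible power of $\mathbf c$ and set $\mathbf c=0$, and then do the same with $\epsilon_1$. This gives a nontrivial relation in the enveloping algebra of (F4). There $\sT^+_{n,m}(X)$ and $\sT^-_{n,m}(X)$ are differential operators with principal symbols $Xx^my^n$ and $(-1)^nXx^{2n-m}y^n$, and similarly for $\epsilon_2\ts^\pm_{n,m}$. So our generators other than $\mathbf c$ form a basis of the Lie algebra, and the relation contradicts the PBW theorem.

\emph{The ordered monomials in $\mathfrak G_T\cup\eta\mathfrak G_t$ span $\sY_\circ$.} Let $j_\pm:\st(\C[x,y])\to\st$ be induced by the inclusion of rings and by $(x,y)\mapsto(x^{-1},-x^2y)$ respectively. Both ring maps preserve $dy\wedge dx$. We claim that the map $\overline{\bD_\pm}\to\overline{\sY_\circ}$ induced by inclusion equals $\bar g\phi j_\pm$. It suffices to compare the maps on generators. For $+$, they agree on $\sll_K$ and $E_{K1}x$ by definition, and on $E_{1K}y$ by \eqref{key}. For $-$, they agree on $\sll_K$ and $E_{1K}x$ by definition. They agree on $E_{K1}y$ because $\omega$ turns \eqref{key} into $\sT^-_{1,0}(E_{K1})=-\sx^+_{0,1}+\epsilon_1\mathfrak c\,\sx^+_{0,0}$.

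The class of $\mathfrak c$ is the image of $\sum_i[e_i,f_i]=dx/x$. The de Rham differential maps $\z$ onto $\C[x^{\pm1},y]\,dy\wedge dx$, with kernel $\C\,dx/x$. By Proposition \ref{prop:D}(2), the classes of $\mathfrak G_T\cup\eta\mathfrak G_t$ in $\overline{\sY_\circ}$ are therefore the images under $\bar g\phi$ of a basis of $\st$, and $\eta\mathfrak G_t$ corresponds to a basis of $\z$. Since $\bar g\phi$ is onto, Nakayama's lemma shows that the monomials span $\sY_\circ$.

Thus $\sY_\circ$ is free on these monomials, and $\bar g\phi$ is bijective. Both $\phi$ and $\bar g$ are onto, so both are bijective. As $\sY_\circ$ is free, the surjection $\bY\to\sY_\circ$ splits over $R$. Hence $\overline{\ker g}=0$, and $\ker g=0$ by Nakayama's lemma. \qed

\medskip
From now on we identify $\bY$ with $\sY_\circ$, and $\overline\bY$ with $U(\st)$.

\subsection{Application: the coproduct for $K=2$}
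In \cite[\S7.3]{GRZ} a coassociative coproduct $\Delta_\sY:\sY\to\sY\widetilde\otimes\sY$ is constructed, where $\widetilde\otimes$ is a completion with respect to the loop grading. The $\sT_{0,n}(X)$ are primitive for it, and
\begin{equation}\label{coproduct}
\Delta_\sY(\sT_{1,0}(X))=\sT_{1,0}(X)\otimes1+1\otimes\sT_{1,0}(X)+\epsilon_1\sum_{n\ge0}(\sT_{0,n}\otimes\sT_{0,-n-1})([\Omega,X\otimes1]).
\end{equation}

\begin{corollary}\label{cor:coproduct}
$\Delta_\sY$ restricts to a coproduct $\bY^{(2)}\to\bY^{(2)}\widetilde\otimes\bY^{(2)}$ defined over $R$.
\end{corollary}

\begin{proof}
The module $\bY$ is free and $\bY[\eta^{-1}]=\sY[\eta^{-1}]$, so $\bY\widetilde\otimes\bY$ is a subalgebra of $\sY\widetilde\otimes\sY$. By Lemma \ref{lem:image} and Proposition \ref{prop:D}(3), $\bY$ is generated by $\sT_{0,n}(X)$ and $\sT_{1,0}(X)$ with $X\in\sll_K$. Now use \eqref{coproduct} and $[\Omega,X\otimes1]\in\sll_K\otimes\sll_K$.
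\end{proof}

Composing $g$ with the map $\Psi_\infty$ of \cite[\S7.1]{GRZ} also embeds $\bY^{(2)}$ in the mode algebra of the $\gl_2$-extended $\mathcal W_\infty$ algebra.

\section{The Center at $\epsilon_2\epsilon_3=0$ and the Integral Form}
The relations of $\sY$ have no constant terms. So killing $\mathbf c$ and all generators of $\sA_\pm$ defines an augmentation of $\sY$, which extends $\varepsilon$. Inside $\bY[\eta^{-1}]=\sY[\eta^{-1}]$ put
\[
\cN=\{a\in\eta^{-1}\bY\mid[a,\bY]\subset\bY,\ \varepsilon(a)=0\}.
\]
This is the set of elements adjoined in Theorem \ref{thm:integral}(3). It is an $R[\mathfrak c]$-module. It is a Lie algebra, because $\eta[a,b]=[a,\eta b]\in\bY$ for $a,b\in\cN$. It is stable under $\partial$ and $\omega$.

\begin{lemma}\label{lem:N}
$\cN$ contains $\mathbf c$ and all $\ts^\pm_{n,m}$.
\end{lemma}

\begin{proof}
These elements lie in $\eta^{-1}\bY$ and are killed by $\varepsilon$, and $\mathbf c$ is central. The element $\ts^+_{2,2}=\ts^-_{2,2}$ normalizes both $\bD_+$ and $\bD_-$, which generate $\bY$. The elements $\ts^\pm_{0,1}$ normalize $\bY$ by Lemma \ref{lem:image}, (F3) and \eqref{A2}. So $\ts^\pm_{1,2}=\frac12[\ts^\pm_{2,2},\ts^\pm_{0,1}]\in\cN$, and then $\ts^\pm_{1,0}\in\cN$ by \eqref{glue}. Now \eqref{A2} gives $\ts^\pm_{n,m}\in\cN$ for $n,m\le2$. The last identity of (F1) gives all $\ts^\pm_{n,0}$, and $\ad\ts^\pm_{0,2}$ gives the rest.
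\end{proof}

\begin{lemma}\label{lem:center}
The center of $U(\st)$ is the symmetric algebra $S(\z)$.
\end{lemma}

\begin{proof}
Filter $U(\st)$ with $\z$ in degree $0$ and $\sll_K[x^{\pm1},y]$ in degree $1$. It suffices to show that an invariant $G\in S(\sll_K[x^{\pm1},y])$ is constant. Let $M$ exceed every power of $y$ that occurs in $G$. For $Y\in\sll_K$,
\[
0=\ad(Yy^M)G=\sum_{m,n}\sum_{X\in\mathfrak B}\frac{\partial G}{\partial(Xx^my^n)}\,[Y,X]x^my^{n+M}.
\]
The last factors are linear in variables that do not occur in $G$. So for each $m,n$, the tensor $\sum_X\frac{\partial G}{\partial(Xx^my^n)}\otimes X$ is killed by every $1\otimes\ad Y$. Hence all partial derivatives of $G$ vanish.
\end{proof}

\begin{definition}
A \emph{frame} is a totally ordered set $\mathfrak F=\mathfrak F_T\sqcup\mathfrak F_t$ of homogeneous elements, with $\mathfrak F_T\subset\bY$ and $\mathfrak F_t\subset\cN$, such that the classes of $\mathfrak F_T\cup\eta\mathfrak F_t$ in $\overline\bY$ form a basis of $\st$, and those of $\eta\mathfrak F_t$ form a basis of $\z$.
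\end{definition}

\begin{proposition}\label{prop:frame}
Let $\mathfrak F$ be a frame, and let $\sY'$ be the algebra generated by $\bY$ and $\cN$.
\begin{enumerate}
\item[(1)] Ordered monomials in $\mathfrak F_T\cup\eta\mathfrak F_t$ form a basis of $\bY$.
\item[(2)] The center of $\bY/\eta\bY$ is the polynomial algebra over $R/(\eta)$ on $\eta\mathfrak F_t$.
\item[(3)] Ordered monomials in $\mathfrak F$ form a basis of $\sY'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is Nakayama's lemma, since $\bY$ is free.

The elements of $\eta\mathfrak F_t$ are central in $\bY/\eta\bY$, and they are algebraically independent by (1). Also by (1), the associated graded algebra of $\bY/\eta\bY$ for the $\m$-adic filtration is $R/(\eta)\otimes U(\st)$. Let $a\in\m^k(\bY/\eta\bY)$ be central and homogeneous. By Lemma \ref{lem:center}, its class in the $k$-th graded piece lies in $R/(\eta)\otimes S(\z)$. Subtracting a homogeneous polynomial in $\eta\mathfrak F_t$, we obtain a central element of $\m^{k+1}(\bY/\eta\bY)$ of the same degree. This process reaches zero once $k>\deg a$, which proves (2).

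Let $\Phi_n$ be the span of all products of elements of $\bY$ and of at most $n$ elements of $\mathfrak F_t$. Let $a\in\cN$. By (2), $\eta a=\eta b+G$, where $b\in\bY$ and $G$ is a polynomial in $\eta\mathfrak F_t$. Applying $\varepsilon$ shows that the constant term of $G$ is divisible by $\eta$. Hence $\cN\subset\Phi_1$. It follows that $\sY'=\bigcup_n\Phi_n$, and that
\[
[t,\bY]\subset\Phi_0,\qquad[t,t']\in\Phi_1\qquad(t,t'\in\mathfrak F_t).
\]
So in a product with $n$ factors from $\mathfrak F_t$, these factors may be moved freely modulo $\Phi_{n-1}$. Move them to the right, expand the remaining element of $\bY$ in the basis (1), and then move each of them to its place in the order. The result is a combination of ordered monomials in $\mathfrak F$. By induction on $n$ these monomials span $\sY'$. They are independent by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
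The set $\mathfrak G_T\sqcup\mathfrak G_t$ is a frame, by Lemma \ref{lem:N} and the proof of Theorem \ref{thm:main}. It lies in $\sY$, so $\sY'\subset\sY$ by Proposition \ref{prop:frame}(3). Conversely, $\sY'$ contains the generators of $\sY$ by Lemmas \ref{lem:image} and \ref{lem:N}. Thus $\sY'=\sY$, and the theorem follows from Proposition \ref{prop:frame}.
\end{proof}

\section{Compare $\sY^{(K)}$ with the Cohomological Hall Algebra}
We prove Theorem \ref{thm:triangular} by finding a frame adapted to the triangular decomposition. Write $\st=\st^-\oplus\st^0\oplus\st^+$ according to the sign of the weight, and let $\z^\star=\z\cap\st^\star$. The Lie algebra $\st^+$ is generated by the $e_iv^r$, and the classes of the $H_{i,r}$ form a basis of $\st^0$. The space $\z^0$ has basis $v^n\,dx/x=\sum_iH_{i,n}$, $n\ge0$. The space $\z^\pm$ has basis $x^{\pm m}v^{n+1}dx/x$, $m\ge1$, $n\ge0$. In particular the $\nu(x^mv^n)$ with $m\geq1$ form a basis of $\z^+$.

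The following element of $\bY^+$ is due to Jindal \cite{Jin}:
\[
\Xi=\sum_{j\in\mathbb Z/K}\big([X^+_{j-1,0},\Theta_{j,1}]-\epsilon_1X^+_{j-1,0}\Theta_{j,0}\big),\qquad
\Theta_{j,r}=[X^+_{j,r},[X^+_{j+1,0},[\cdots,X^+_{j+K-2,0}]]].
\]
For $K=2$, read $\Theta_{j,r}=X^+_{j,r}$. The next two lemmas are proved in the appendices.

\begin{lemma}\label{lem:Xi}
$K\,\Xi=\eta\,\ts_{0,1}$.
\end{lemma}

\begin{lemma}\label{lem:half}
For $\star\in\{-,0,+\}$, the natural map $\bY^\star/\m\bY^\star\to U(\st^\star)$ is an isomorphism.
\end{lemma}

\subsection{Lifting the center}
For $m\ge1$ and $n\ge0$, put $\mathsf p_{m,n}=\partial^n\big(\ad(\partial\ts_{0,1})^{m-1}(\ts_{0,1})\big)$. This is a Lie polynomial in the $\partial^r\ts_{0,1}$.

\begin{lemma}\label{lem:plus}
The $\mathsf p_{m,n}$ lie in $\cN\cap\eta^{-1}\bY^+$, and the classes of the $\eta\mathsf p_{m,n}$ form a basis of $\z^+$.
\end{lemma}

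\begin{proof}
By Lemma \ref{lem:half} and Nakayama's lemma, $\bY^+$ has a basis which is part of a basis of $\bY$. Hence $\bY\cap\bY^+[\eta^{-1}]=\bY^+$. By Lemmas \ref{lem:N} and \ref{lem:Xi}, $\mathsf p_{m,n}$ lies in $\cN$ and in $\bY^+[\eta^{-1}]$. So $\eta\mathsf p_{m,n}\in\bY^+$.

Vector fields act on $\st$ by derivations. Use the coordinates $x,v$, in which $\{v,x\}=x$. The derivation $\ad\ts_{0,1}$ kills $\sT_{0,n}(X)$ and sends $\sT_{1,1}(X)$ to $-\sT_{0,1}(X)$. So on $U(\st)$ it induces the vector field $\{x,\cdot\}$. Comparing values on $e_iv^r$ and $f_iv^r$, we see that $\partial$ induces $K\{v^2/2,\cdot\}+\ad(\varrho v)$, where $\varrho\in\sll_K$ is diagonal and $[\varrho,E_{i,i+1}]=E_{i,i+1}$. Therefore $\ad(\partial\ts_{0,1})=[\partial,\ad\ts_{0,1}]$ induces $K\{xv,\cdot\}$ plus an inner derivation.

Inner derivations vanish on $\z$, and $\{a,\cdot\}$ sends $\nu(f)$ to $\nu(\{a,f\})$. The class of $\eta\ts_{0,1}$ is $K\nu(x)$. Since $\{xv,x^m\}=mx^{m+1}$ and $\{v^2/2,x^mv^n\}=mx^mv^{n+1}$, the class of $\eta\mathsf p_{m,n}$ is a nonzero multiple of $\nu(x^mv^n)$.
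\end{proof}

Define $\mathsf d_n\in\eta^{-1}\bY^0$ by
\[
\eta\sum_{n\ge0}\mathsf d_n\frac{\zeta^n}{n!}=\sum_{a,b=0}^{K-1}q_2^aq_3^b\,B_{a-b}(\zeta).
\]

\begin{lemma}\label{lem:zero}
The $\mathsf d_n$ are homogeneous elements of $\cN$, and the classes of the $\eta\mathsf d_n$ form a basis of $\z^0$.
\end{lemma}

\begin{proof}
Since $S^K=1$,
\[
\sum_{a,b=0}^{K-1}q_2^aq_3^bS^{a-b}(1-q_2S)(1-q_3S^{-1})=(1-e^{\epsilon_2\zeta})(1-e^{\epsilon_3\zeta}),
\]
which is divisible by $\eta$. So $[\mathsf d_n,X^\pm_{j,s}]\in\bY$ by \eqref{B}. Clearly $\varepsilon(\mathsf d_n)=0$. The element $\eta\mathsf d_n$ has degree $n$, and its class is $K\sum_iH_{i,n}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:triangular}}
(1) Let $\mathfrak F^+$ consist of the $\mathsf p_{m,n}$ and of Lie monomials in the $X^+_{i,r}$ whose classes form a basis of a complement to $\z^+$ in $\st^+$. Let $\mathfrak F^-=\omega(\mathfrak F^+)$, and let $\mathfrak F^0$ consist of the $\mathsf d_n$ and the $H_{i,r}$ with $i\ne0$. Order the union so that $\mathfrak F^-<\mathfrak F^0<\mathfrak F^+$. By Lemmas \ref{lem:plus} and \ref{lem:zero} it is a frame. So its ordered monomials form a basis of $\sY$, by Proposition \ref{prop:frame}(3) and Theorem \ref{thm:integral}(3).

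By Lemma \ref{lem:half} and Nakayama's lemma, the ordered monomials in $\mathfrak F^\star$ span $\bY^\star[\eta^{-1}]$ over $R[\eta^{-1}]$. They are part of an $R$-basis of $\sY$, so they form an $R$-basis of $\sY^\star$. This proves (1).

(2) The first claim follows from the basis of $\sY^+$ just found. The classes of the $\eta\,\omega(\mathsf p_{1,n})$ form a basis of the span of the $x^{-1}v^{n+1}dx/x$. The vector field $\{x,\cdot\}$ sends $x^{-1}v^{n+1}dx/x$ to $-(n+1)v^ndx/x$. So we still have a frame if we replace $\mathsf d_n$ by $[\ts_{0,1},\omega(\mathsf p_{1,n})]$. The new frame lies in the subalgebra generated by $\sY^+$ and $\sY^-$, and the second claim follows.

(3) Let $\mathcal A_K$ be the equivariant CoHA of the tripled cyclic quiver with $K$ vertices and its canonical cubic potential, with the sign twist of \cite{Jin}. We take $-\epsilon_3/K$ and $-\epsilon_2/K$ as the equivariant parameters of the arrows and of the opposite arrows. Jindal adjoins to $\bY$ generators $\mathfrak K^{(r)}_\pm$, $r\ge0$, with relations that equate $-K^{-2}\eta\,\mathfrak K^{(r)}_\pm$ to explicit elements of $\bY$. For the upper sign this element is $\partial^r\Xi$. He proves that $\mathcal A_K$ is isomorphic to the subalgebra generated by the $X^+_{i,r}$ and the $\mathfrak K^{(r)}_+$ \cite[Theorem C]{Jin}.

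The algebra $\mathcal A_K$ is torsion-free over $R$, as it embeds in a shuffle algebra \cite{Jin}. It therefore maps injectively to the localization of Jindal's algebra at $\eta$, which is $\bY[\eta^{-1}]$. By Lemma \ref{lem:Xi}, $\mathfrak K^{(r)}_+$ goes to $-K\partial^r\ts_{0,1}$. By (2), the image is $\sY^+$. \qed

\appendix
\section{Computation of $\Xi$}
We prove Lemma \ref{lem:Xi}. Both sides lie in $\sA_+$, so we may compute on $\mathcal M_N$. For $X,Y\in\gl_K[x]$, let $X^{(k)}$ act in the $k$-th factor with $x=x_k$, and put
\[
J(X)=\sum_kX^{(k)},\qquad P(X)=\sum_ky_kx_kX^{(k)},\qquad\langle X,Y\rangle=\sum_{k\ne l}X^{(k)}Y^{(l)}.
\]
Then $J(X)J(Y)=\langle X,Y\rangle+J(XY)$. The relations of $\mathbb H_N$ and $s_{kl}\mathbf e=\Omega_{kl}\mathbf e$ give
\begin{equation}\label{PJ}
\begin{aligned}
{}[P(E_{bc}),J(xE_{b'c'})]={}&P(x[E_{bc},E_{b'c'}])+\epsilon_1\langle E_{bc'},xE_{b'c}\rangle\\
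&+\delta_{bc'}\Big(\epsilon_2J(xE_{b'c})-\epsilon_1\sum_a\langle E_{b'a},xE_{ac}\rangle\Big).
\end{aligned}
\end{equation}
For $1\le j\le K$, define a linear map $Q_j$ on $\gl_K[x]$ by
\[
Q_j(x^mE_{bc})=P(x^mE_{bc})+\epsilon_1\sum_{a\le j}\langle E_{ba},x^mE_{ac}\rangle-j\kappa J(x^mE_{bc}).
\]
It is equivariant for the constant block diagonal matrices $\gl_j\oplus\gl_{K-j}$. The operator $\cX^+_{j,1}$ is obtained from the first formula of \eqref{symm} by multiplying $G_{k_0}$ by $u_{k_0}-j\kappa$. The positions $l>k_0$ are the positions $l\ne k_0$ with $\gamma_l\le j$. So the definition of $u_{k_0}$ gives
\[
\cX^+_{j,1}=Q_j(E_{j,j+1})\quad(j<K),\qquad\cX^+_{K,1}=Q_K(xE_{K1}).
\]

We claim that
\[
\Theta_{1,1}=Q_1(E_{1K}),\qquad\Theta_{j,1}=Q_j(xE_{j,j-1})\quad(2\le j\le K).
\]
For $K=2$ there is nothing to prove, and for $j=1,K$ the claim follows from equivariance. For $1<j<K$ we have $\Theta_{j,1}=[Q_j(E_{j,j+1}),J(xE_{j+1,j-1})]$. Beyond $Q_j(xE_{j,j-1})$, formula \eqref{PJ} contributes $\epsilon_1\langle E_{j,j-1},xE_{j+1,j+1}\rangle$. The term $a=j-1$ of $Q_j$ contributes its negative, and the claim follows. The $\Theta_{j,0}$ are given by the same formulas with $J$ in place of $Q_j$.

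Put $U_j=Q_j(xE_{jj})$. For $2\le j\le K$, equivariance gives
\begin{align*}
[\cX^+_{j-1,0},\Theta_{j,1}]&=Q_j(xE_{j-1,j-1})-U_j\\
&=U_{j-1}-U_j+\epsilon_1\langle E_{j-1,j},xE_{j,j-1}\rangle-\kappa J(xE_{j-1,j-1}).
\end{align*}
For $j=1$, formula \eqref{PJ} reads $[P(E_{1K}),J(xE_{K1})]=P(xE_{11})+\epsilon_1\langle E_{11},xE_{KK}\rangle-U_K$. Hence
\[
[\cX^+_{0,0},\Theta_{1,1}]=U_K-U_1+\epsilon_1\langle xE_{K1},E_{1K}\rangle-\kappa J(xE_{KK}).
\]
In all cases, with indices modulo $K$, the $j$-th summand of $\Xi$ acts by
\[
U_{j-1}-U_j-(\kappa+\epsilon_1)J(xE_{j-1,j-1}).
\]
The sum over $j$ is $\frac{\epsilon_3}K\sum_kx_k$, which is the action of $\eta\ts_{0,1}/K$. \qed

\section{The Classical Limit of $\bY^+$}
We prove Lemma \ref{lem:half}. The case $\star=0$ is clear, since the $H_{i,r}$ commute and their classes form a basis of $\st^0$. By $\omega$, it remains to treat $\star=+$.

Consider the following relations on symbols $e_{i,r}$, where $i\ne j$ and $z,w$ shift $r,s$.
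\begin{itemize}
\item[(i)] $[e_{i,r},e_{i,s}]=0$.
\item[(ii)] $(z-w)^{-a_{ij}}[e_{i,r},e_{j,s}]=0$.
\item[(iii)] $\ad e_{i,r_1}\cdots\ad e_{i,r_m}(e_{j,s})=0$ for $m=1-a_{ij}$.
\item[(iv)] If $K=2$, then $[e_{i,a},[e_{i,b},e_{j,c}]]$ depends only on $a+b+c$.
\end{itemize}
Let $\mathfrak n$ be the free Lie algebra on the $e_{i,r}$, and let $\mathfrak j$ be the ideal of these relations.

\emph{Step 1: the relations hold in $\bY^+/\m\bY^+$.} The first three come from \eqref{Y2} and \eqref{Y4}. The fourth is an additive analogue of the cubic relations of \cite{FJMM}. Let $K=2$, and write $e=X^+_{i,0}$, $e'=X^+_{i,1}$, $h=H_{i,0}$ and $o_k=(\ad e)^kX^+_{j,s}$. Apply $(\ad e)^3$ to $[X^-_{i,1},o_0]=0$. Since $o_3=0$,
\[
3[H_{i,1},o_2]+3[[e,H_{i,1}],o_1]+[[e,[e,H_{i,1}]],o_0]=0 .
\]
Substitute $H_{i,1}=L_{i,1}+\frac{\epsilon_1}2h^2$. The terms $ho_2+o_2h$ cancel, and we are left with
\[
3[L_{i,1},o_2]-6[e',o_1]-2[[e,e'],o_0]+4\epsilon_1[e^2,o_0]=0 .
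\]
Here $[L_{i,1},X^+_{k,r}]=a_{ik}X^+_{k,r+1}$, so this is an identity in $\bY^+$.

Define a linear map $\psi:\C[z_1,z_2,w]\to\bY^+/\m\bY^+$ by $z_1^az_2^bw^c\mapsto[X^+_{i,a},[X^+_{i,b},X^+_{j,c}]]$, and put $t_k=z_k-w$. By (i), $\psi$ is invariant under $z_1\leftrightarrow z_2$. By (ii), it then kills the ideal $(t_1^2,t_2^2)$. The identity above shows that it kills $t_1\C[w]$ and $t_2\C[w]$. The derivation $\partial$ shows that $\ker\psi$ is stable under multiplication by $t_1+t_2+3w$, so $\psi$ also kills $t_1t_2\C[w]$. Thus $\psi$ kills the ideal $(t_1,t_2)$, which is (iv).

\emph{Step 2: $\st^+$ maps onto $\mathfrak n/\mathfrak j$.} Let $\widetilde{\mathfrak y}$ be the Lie algebra with generators $e_{i,r},f_{i,r},h_{i,r}$ and only the relations
\[
[h_{i,r},h_{j,s}]=0,\quad[h_{i,r},e_{j,s}]=a_{ij}e_{j,r+s},\quad[h_{i,r},f_{j,s}]=-a_{ij}f_{j,r+s},\quad[e_{i,r},f_{j,s}]=\delta_{ij}h_{i,r+s}.
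\]
It has a triangular decomposition whose positive part is the free Lie algebra $\mathfrak n$. This follows from the usual action on the tensor algebra \cite[proof of Theorem 1.2]{Kac}. We check that $\mathfrak j$ is an ideal of $\widetilde{\mathfrak y}$. The span of the relations is stable under $\ad h_{k,t}$, so it suffices to show that $\ad f_{k,t}$ sends each relation into $\mathfrak j$.

Relation (i) is sent to zero. So is (ii), since $[f_{k,t},[e_{i,r},e_{j,s}]]$ depends on $r,s$ only through $r+s$, and vanishes if $a_{ij}=0$. Now write $E_r=\ad e_{i,r}$ and let $m\ge2$. For $k\ne i$, the operator $\ad f_{k,t}$ sends $E_{r_1}\cdots E_{r_m}e_{j,s}$ into the ideal of (i). Modulo that ideal, $\ad f_{i,t}$ sends it to
\[
-a_{ij}\sum_k\Big(\prod_{n\ne k}E_{r_n}\Big)e_{j,s+t+r_k}-2\sum_{k<l}E_{t+r_k+r_l}\Big(\prod_{n\ne k,l}E_{r_n}\Big)e_{j,s}.
\]
For $m=1-a_{ij}$, all the words in this sum agree modulo (ii) or (iv). Their coefficients add up to $m(m-1)-2\binom m2=0$, which settles (iii). For $K=2$ and $m=2$, relation (ii) says that $E_ae_{j,n-a}\equiv\alpha_n+a\beta_n$ for suitable $\alpha_n,\beta_n$. The sum is then $2(\alpha_n-t\beta_n)$ with $n=r_1+r_2+s+t$, which settles (iv).

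So the sum of $\mathfrak j$ and its mirror image is an ideal of $\widetilde{\mathfrak y}$. The quotient has positive part $\mathfrak n/\mathfrak j$, and it satisfies the defining relations of $\mathfrak y\cong\st$. This gives a surjection $\st^+\to\mathfrak n/\mathfrak j$.

Together, the two steps give surjections
\[
U(\st^+)\to U(\mathfrak n/\mathfrak j)\to\bY^+/\m\bY^+\to U(\st^+).
\]
Their composite fixes the generators, so each of them is an isomorphism. \qed

\end{document}
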